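\documentclass[oneside]{amsart}

\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dmu}{\mathscr{D}_{\mu}}
\newcommand{\Dex}{\mathscr{D}_{\mu,\mathrm{ex}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sing}{\mathcal{C}}
\newcommand{\Mono}{\mathcal{M}}
\newcommand{\Ess}{\mathcal{E}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
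\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title{The size of the singular sets of exponential maps in hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the singular set of the Lagrangian solution map of an ideal fluid is Gaussian null. For the two-dimensional Euler and generalized surface quasi-geostrophic equations, on any closed surface and in any Sobolev class $H^s$ with $s>2$, this set is covered by countably many smooth hypersurfaces. For the standard surface quasi-geostrophic equation, and for the Euler equations in dimension three or more, it has non-empty interior on every closed manifold, and we identify it up to a null set. In all cases the boundary of the singular set and the set of monoconjugate vectors are Gaussian null. The proofs rest on a transversality property of weak Riemannian exponential maps and on an exact criterion for the Fredholm property.
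\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The velocity of an ideal fluid filling a closed Riemannian manifold $M$ of dimension $n$ solves the Euler equations
\begin{equation}\label{euler}
\partial_t u+\nabla_u u=-\nabla p,\qquad \dv u=0 .
\end{equation}
Arnold \cite{arnold} recognized the flows of these fields as the geodesics of a right-invariant $L^2$ metric on the group of volume-preserving diffeomorphisms. By the work of Ebin \& Marsden \cite{EM}, the corresponding exponential map is smooth in the Sobolev $H^s$ topology when $s>\frac n2+1$. Right-invariant $H^r$ metrics lead to other fluid models. On a surface, the orders $-\frac12<r<0$ give the generalized surface quasi-geostrophic equations and $r=-\frac12$ gives the standard one (SQG), cf. \cite{MV,wash}.

An initial velocity is called conjugate if the derivative of the exponential map at it is not invertible, and monoconjugate if this derivative is not injective. The conjugate vectors form the singular set. Its study goes back to a question of Arnold and the example in \cite{mis96}, and it is governed by the critical order
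\begin{equation}\label{critical}
r_*=-\tfrac12\quad\text{if } n=2,\qquad\qquad r_*=0\quad\text{if } n\ge3 .
\end{equation}
Above this order the exponential map has been shown, in a range of settings, to be Fredholm of index zero \cite{BHMP,EMP,MP}. At the critical order there are examples where it is not \cite{EMP,P06,wash}. Quantifying this failure for three-dimensional fluids is Problem 18 in \cite{KMS}.

Benn, Heslin, Lichtenfelz \& Misio{\l}ek \cite{BHLM} recently proved that the singular set is Gaussian null when $M$ is the flat two-torus, $s>3$ and $-\frac12<r\le0$. They represent it inside the zero set of an analytic regularized determinant. They expect the same conclusion on any closed surface, and they leave the size of the singular set open at the critical order, where no such determinant is available.

In this paper we settle both questions. Our main result, Theorem \ref{main}, holds on every closed connected oriented manifold, for all $s>\frac n2+1$ and all real $r$ with $r_*\le r\le s-1$. It states that
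\[
\emph{the singular set is Gaussian null if and only if } r>r_* .
\]
For $r>r_*$ the singular set is in fact covered by countably many smooth hypersurfaces. For $r=r_*$ it has non-empty interior, and so has positive measure for every non-degenerate Gaussian measure. Two parts of it are always small: its boundary and the set of monoconjugate vectors are covered by countably many Lipschitz hypersurfaces.

We also locate the singular set at the critical order. Let $\gamma_t$, $0\le t\le1$, be the flow with initial velocity $u_0$. For SQG with initial scalar $\theta_0$ put
\begin{equation}\label{kappa2}
\kappa(u_0)=\frac1{2\pi}\max_{Y\in TM,\ \abs{Y}=1}\ \abs{d\theta_0(Y)}\int_0^1\frac{dt}{\abs{D\gamma_t\,Y}} .
\end{equation}
For the Euler equations with initial vorticity two-form $\omega_0$ put
\begin{equation}\label{kappa3}
\kappa(u_0)=\sup_{x,\,y}\ \frac{\int_0^1\omega_0(\dot y,y)\,dt}{\int_0^1\abs{D\gamma_t(x)\,\dot y}^2\,dt},
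\end{equation}
where $x\in M$ and $y$ is a non-constant $H^1$ loop, based at the origin, in a hyperplane of $T_xM$. For SQG, and for the Euler equations in dimensions three and four, the derivative of the exponential map at $u_0$ is Fredholm exactly when $\kappa(u_0)<1$. The singular set is the union of $\{\kappa\ge1\}$ and a subset of countably many smooth hypersurfaces (Theorem \ref{main2}).

Our methods use neither analyticity nor determinants. The covering by hypersurfaces comes from the regularity condition of Warner \cite{warner}. Lichtenfelz \cite{licht} used Warner's theory in two-dimensional hydrodynamics to show that an open and dense part of the singular set is a hypersurface. We show that this one condition controls all monoconjugate vectors, with no Fredholm hypothesis. For strong metrics, Biliotti, Exel, Piccione \& Tausk \cite{BEPT} had proved that the monoconjugate times along a single geodesic are countable.

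The Fredholm criterion comes from a computation of the principal symbol of the derivative. Here the closest earlier work is that of Preston \cite{P08}. For smooth three-dimensional Euler flows he derived our symbol equation by the WKB method. He proved that its solutions vanishing at two times produce epiconjugate points, and that these typically fill intervals along a geodesic. We add the converse, the value of the index, the passage to $H^s$ data and to the other metrics and dimensions, and the construction of open sets of conjugate vectors on an arbitrary manifold.

Section \ref{prelim} fixes the setting. Section \ref{mono} treats monoconjugate vectors of general weak Riemannian metrics. Section \ref{symbol} proves the Fredholm criterion, and Section \ref{crit} applies it at the critical order. The main theorems are assembled in Section \ref{size}. Appendix \ref{app} proves smoothness of the exponential map in the full range of parameters.

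\section{Preliminaries}\label{prelim}

\subsection{Diffeomorphism Groups and Sobolev Metrics}
Let $M$ be a smooth closed connected oriented Riemannian manifold of dimension $n\ge2$ with volume form $\mu$. We identify vector fields with one-forms. Throughout, $s$ and $r$ are real numbers with
\begin{equation}\label{range}
s>\tfrac n2+1,\qquad r_*\le r\le s-1 .
\end{equation}
We write $G^s$ for either the group $\Dmu^s(M)$ of volume-preserving $H^s$ diffeomorphisms or its exact subgroup $\Dex^s(M)$. Both are smooth Hilbert manifolds on which right translations are smooth, cf. \cite{EM,MP}.

Let $\Delta=d\delta+\delta d$, and let $\Pi$ be the $L^2$ projection onto harmonic fields. Set $\Pi_G=\Pi$ for the full group and $\Pi_G=0$ for the exact one. Then
\begin{equation}\label{P}
P=(\Delta+\Pi)^{-1}(\delta d+\Pi_G)
\end{equation}
is the $L^2$ projection onto divergence-free, respectively exact divergence-free, fields. With $\g^c=PH^c(TM)$ we have $T_\gamma G^s=\g^s\circ\gamma$. Let $L$ be either $1+\Delta$ or $\Delta+\Pi$, and give $G^s$ the right-invariant metric defined at the identity $e$ by
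\begin{equation}\label{metric}
\ip{u,v}_r=\ip{L^ru,v}_{L^2}.
\end{equation}
The choice $r=0$ on $\Dmu^s$ gives \eqref{euler}. The choice $L=\Delta+\Pi$ on $\Dex^s$ gives the homogeneous metrics of \cite{BHLM}.

Embed $M$ isometrically in $\R^N$, so that vector fields along maps become $\R^N$-valued functions. On sections of the normal bundle we let $P$ act by zero and $L$ by $1+\nabla^*\nabla$. Then $L$ is a strictly positive self-adjoint operator on $\R^N$-valued functions with principal symbol $\abs{\xi}^2$. We norm $H^c$ by $\norm{f}_c=\norm{L^{c/2}f}_{L^2}$, which makes $P$ an orthogonal projection in every $H^c$. We write $R_\gamma f=f\circ\gamma$ and $\Ad_\gamma v=\gamma_*v$. The adjoint of $\Ad_\gamma$ for \eqref{metric} is denoted by $\Ad_\gamma^\star$.

\subsection{The Exponential Map and its Singular Set}

\begin{proposition}\label{smooth}
The metric \eqref{metric} is smooth on $G^s$ and has a smooth geodesic spray. The geodesic $\gamma_t$ with $\gamma_0=e$ and $\dot\gamma_0=u_0$ is determined by
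\begin{equation}\label{conservation}
\Ad_{\gamma_t}^\star u(t)=u_0,\qquad u=\dot\gamma\circ\gamma^{-1}.
\end{equation}
If $u_0$ is smooth, then $\gamma_t(x)$ is smooth in $(t,x)$ and in any finitely many parameters on which $u_0$ depends smoothly. In this case $\Lambda_t=\Ad^\star_{\gamma_t}\Ad_{\gamma_t}$ is a norm-continuous family of automorphisms of $\g^s$.
\end{proposition}

Many cases of this are known, cf. \cite{EM,MP,MV,MVY}. A proof in the range \eqref{range} is given in Appendix \ref{app}. It follows that $\exp_e(u_0)=\gamma_1$ is smooth on its maximal domain $\U\subset\g^s$, which is open and star-shaped. Define
\begin{align*}
\Sing&=\{u_0\in\U: d\exp_e(u_0)\text{ is not invertible}\},\\
\Mono&=\{u_0\in\U: d\exp_e(u_0)\text{ is not injective}\},\\
\Ess&=\{u_0\in\U: d\exp_e(u_0)\text{ is not Fredholm}\}.
\end{align*}
The singular set $\Sing$ and its subset $\Ess$ are closed in $\U$. Boundaries are taken relative to $\U$.

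We recall the Jacobi equation in the form used in \cite{EMP,MP}. For smooth $u_0\in\U$ and smooth $w\in\g^s$, write $d\exp_e(tu_0)\,tw=D\gamma_t\,y(t)$. When $u_0$ varies in the direction $w$, the variation of $u$ is $\Ad_\gamma\dot y$, and that of $\Ad_\gamma z$ is $-\Ad_\gamma[y,z]$. Moreover, for divergence-free $y$ and $z$,
\[
-\ip{u_0,[y,z]}_r=\int_M\omega_0(y,z)\,\mu,\qquad\text{where } \omega_0=dL^ru_0 .
\]
Varying the identity $\ip{u,\Ad_\gamma z}_r=\ip{u_0,z}_r$ therefore gives
\begin{equation}\label{jacobi}
\Lambda_t\dot y+Ky=w,\qquad y(0)=0,\qquad\text{where } Ky=L^{-r}P\,\iota_y\omega_0 .
\end{equation}
On a surface we define the scalar $\theta_0$ by $\omega_0=\theta_0\mu$.

\subsection{Pseudodifferential Operators}\label{psido}
Let $\Alg$ be the closure, in the operator norm of $H^s(M,\C^N)$, of the classical pseudodifferential operators of order zero. It is a $C^*$-algebra containing the compact operators. The principal symbol extends to a $*$-homomorphism
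\[
\sigma:\Alg\to C(S^*M,\C^{N\times N})
\]
whose kernel is the ideal of compact operators, cf. \cite{seeley65} and \cite[\S5]{AS}. Hence $\Alg$ contains the inverse of each of its invertible elements, and $T\in\Alg$ is Fredholm if and only if $\sigma(T)$ is everywhere invertible.

The symbol of $P$ at $\xi\in S_x^*M$ is the orthogonal projection $\pi_\xi$ onto
\[
E_\xi=\C\otimes\ker\xi\subset\C\otimes T_xM .
\]
Applying the last criterion to $T^*T+1-P$ and to $T+1-P$, we obtain two facts.
\begin{enumerate}[(a)]
\item If $T=TP\in\Alg$, then $T|_{\C\otimes\g^s}$ has closed range and finite-dimensional kernel if and only if $\sigma(T)(\xi)$ is injective on $E_\xi$ for every $\xi$.
\item If $T\in P\Alg P$, then $T$ is Fredholm on $\C\otimes\g^s$ if and only if $\sigma(T)(\xi)$ is invertible on $E_\xi$ for every $\xi$.
\end{enumerate}
We also use that semi-Fredholm operators form an open set on which the index is locally constant, cf. \cite[Chapter IV, \S5]{kato}.

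\subsection{Hypersurfaces and Gaussian Null Sets}\label{gauss}
Let $X$ be a real separable Hilbert space. Following Phelps \cite{phelps}, a Borel subset of $X$ is Gaussian null if it is null for every non-degenerate Gaussian measure $\nu$ on $X$. Such a measure is positive on non-empty open sets. Its Cameron-Martin space is dense, and translation by a vector of that space takes $\nu$ to an equivalent measure, cf. \cite{bog}.

A smooth hypersurface is an embedded $C^\infty$ submanifold of codimension one. A Lipschitz hypersurface is a set
\[
\Sigma=\{x+h(x)a:x\perp a\},
\]
where $a$ is a unit vector and $h$ is a Lipschitz function on $a^\perp$. A smooth hypersurface is covered by countably many Lipschitz ones. Since real Lipschitz functions extend from arbitrary subsets, a set $S$ lies in a Lipschitz hypersurface as soon as there are $f\in X^*$ and $\delta<\norm{f}$ with
\begin{equation}\label{cone}
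\abs{f(u-u')}\le\delta\norm{u-u'}\qquad\text{for all } u,u'\in S.
\end{equation}
The following fact is classical.

\begin{lemma}\label{null}
Every Lipschitz hypersurface is Gaussian null.
\end{lemma}

\begin{proof}
The vectors $b=x+ta$ with $x\perp a$ and $\abs t>\mathrm{Lip}(h)\norm{x}$ form a non-empty open set. Choose such a $b$ in the Cameron-Martin space of $\nu$. The uncountably many translates $\Sigma+\tau b$, $\tau\in\R$, are pairwise disjoint. If $\nu(\Sigma)>0$ they would all have positive measure, which is impossible.
\end{proof}

\section{Monoconjugate Vectors of a Weak Riemannian Metric}\label{mono}

In this section $\mathcal N$ is any smooth manifold modeled on a separable Hilbert space, with a smooth weak Riemannian metric $g$ that has a smooth geodesic spray. Fix $p\in\mathcal N$, put $X=T_p\mathcal N$, and let $F=\exp_p$.

\begin{theorem}\label{abstract}
The set of $u$ at which $dF(u)$ is not injective is Borel and is covered by countably many Lipschitz hypersurfaces of $X$. The part of it where $dF(u)$ is Fredholm is covered by countably many smooth hypersurfaces.
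\end{theorem}

We compute in charts of $\mathcal N$. The following lemma is Warner's regularity condition \cite{warner}.

\begin{lemma}\label{transversal}
Suppose that $dF(u)v=0$ with $v\ne0$, and set $Z=d^2F(u)(u,v)$. Then $Z\neq0$, and the functional $\ell_{u,v}=g_{F(u)}(Z,\cdot)$ vanishes on the range of $dF(u)$.
\end{lemma}

\begin{proof}
The time-one geodesic flow is a diffeomorphism between open subsets of $T\mathcal N$. Its restriction to $X$ is $u\mapsto(F(u),dF(u)u)$, which is therefore an immersion. The derivative of this map in the direction $v$ is $(0,Z)$, so $Z\ne0$.

The first variation formula gives the Gauss lemma
\[
g_{F(u)}\big(dF(u)u,dF(u)w\big)=g_p(u,w).
\]
Differentiating it with respect to $u$ in the direction $v$, and using $dF(u)v=0$, we get
\[
g\big(Z,dF(u)w\big)+g\big(dF(u)u,d^2F(u)(v,w)\big)=g_p(v,w).
\]
Now write the Gauss lemma with $v$ in place of $w$ and differentiate in the direction $w$. All terms containing $dF(u)v$ vanish, which leaves
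\[
g\big(dF(u)u,d^2F(u)(w,v)\big)=g_p(w,v).
\]
Subtracting gives $g(Z,dF(u)w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $(a_j)$ be an orthonormal basis of $X$. For $j,k\in\mathbb N$, consider those $u$ for which $\ker dF(u)$ contains a vector $v$ with $\norm v\le k$ and $\ip{v,a_j}_X=1$. By weak compactness they form a relatively closed subset of the domain of $F$. The union of these sets is the set in the theorem, which is thus Borel.

Let $S=\{(u,v):\norm v=1,\ dF(u)v=0\}$. Fix $(u_*,v_*)\in S$ and a chart at $F(u_*)$. Write $\ell_*=\ell_{u_*,v_*}$ and define
\[
f(h)=\ell_*\big(d^2F(u_*)(h,v_*)\big),\qquad h\in X.
\]
By Lemma \ref{transversal} we have $f(u_*)=g(Z,Z)>0$, so $f\ne0$. Let $(u,v)$ and $(u',v')$ be points of $S$ near $(u_*,v_*)$. Since $dF(u')v'=0$ and $\ell_{u,v}$ annihilates the range of $dF(u)$,
\[
0=\ell_{u,v}\big(dF(u')v'-dF(u)v'\big)=\int_0^1\ell_{u,v}\Big(d^2F\big(u+\tau(u'-u)\big)(u'-u,v')\Big)\,d\tau .
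\]
The functional $\ell_{u,v}$ and the bilinear map $d^2F(u)$ depend continuously on $(u,v)$ in norm. So, if both points lie in a small enough neighbourhood of $(u_*,v_*)$, the right side differs from $f(u'-u)$ by at most $\frac12\norm f\norm{u'-u}$. By \eqref{cone}, the part of $S$ in this neighbourhood projects into a Lipschitz hypersurface. As $S$ is a separable metric space, countably many such neighbourhoods cover it. This proves the first claim.

For the second claim, suppose in addition that $dF(u_*)$ is Fredholm with kernel of dimension $k\geq1$. Let $X_1$ be the orthogonal complement of the kernel, and let $Q$ be a bounded projection onto the range. For $u$ near $u_*$ the operator $Q\,dF(u)|_{X_1}$ is an isomorphism onto this range. Hence $\ker Q\,dF(u)$ has dimension $k$, and it contains
\[
v(u)=v_*-\big(Q\,dF(u)|_{X_1}\big)^{-1}Q\,dF(u)v_* .
\]
If $\dim\ker dF(u)=k$, then $\ker dF(u)=\ker Q\,dF(u)$, and so the smooth function
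\[
\chi(u)=\ell_*\big(dF(u)v(u)\big)
\]
vanishes at $u$. Since $v(u_*)=v_*$ and $\ell_*\circ dF(u_*)=0$, we have $d\chi(u_*)=f\ne0$. Thus the set where $dF$ is Fredholm with $k$-dimensional kernel lies, near each of its points, in a smooth hypersurface. Separability and a union over $k$ finish the proof.
\end{proof}

\section{The Principal Symbol of the Exponential Map}\label{symbol}

\subsection{The local index forms}
Let $u_0\in\U$ and $\xi\in S^*_xM$. Denote transposes by $\dagger$, and define a positive operator on $E_\xi$ by
\[
\lambda_t(\xi)=\abs{(D\gamma_t^\dagger)^{-1}\xi}^{2r}\ \pi_\xi\,D\gamma_t^\dagger D\gamma_t\big|_{E_\xi}.
\]
Define a skew-Hermitian operator on $E_\xi$ by
\begin{equation}\label{k}
\kk(\xi)\,y=\begin{cases}
0&\text{if } r>r_*,\\
i\,d\theta_0(\xi^\perp)\,y&\text{if } r=r_*,\ n=2,\\
\pi_\xi\,\iota_y\omega_0&\text{if } r=r_*,\ n\ge3.
\end{cases}
\end{equation}
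Here, on a surface, $\xi^\perp$ is the unit vector with $\iota_{\xi^\perp}\mu=\xi$. In the second case $\theta_0\in H^s\subset C^1$, and in the third $\omega_0\in H^{s-1}\subset C^0$. Hence $\lambda$ and $\kk$ are continuous in $(t,\xi)$, and they are locally Lipschitz functions of $u_0\in\U$ in the uniform norm.

On $H_0^1([0,1],E_\xi)$ consider the forms
\[
A_\xi(y,z)=\int_0^1\ip{\lambda_t\dot y,\dot z}\,dt,\qquad B_\xi(y,z)=-\int_0^1\ip{\kk y,\dot z}\,dt .
\]
The first is an inner product equivalent to the standard one. The second is compact, and an integration by parts shows that it is Hermitian. We call $A_\xi-B_\xi$ the local index form. For $\zeta\in\C$ let $\varphi_\zeta(t,\xi)\in\mathrm{End}\,E_\xi$ solve
\begin{equation}\label{phi}
\lambda_t\dot\varphi_\zeta+\zeta\kk\varphi_\zeta=1,\qquad\varphi_\zeta(0)=0 .
\end{equation}

\begin{lemma}\label{ode}
The matrix $\varphi_\zeta(1,\xi)$ is singular if and only if the form $A_\xi-\zeta B_\xi$ is degenerate. This can happen only for real $\zeta\ne0$.
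\end{lemma}

\begin{proof}
A path $y\in H^1_0$ is in the kernel of $A_\xi-\zeta B_\xi$ if and only if $\lambda_t\dot y+\zeta\kk y$ is a constant $w$. Then $y(t)=\varphi_\zeta(t)w$, and $y\ne0$ exactly when $w\ne0$. This proves the equivalence. For such $y\neq0$ we have $\zeta B_\xi(y,y)=A_\xi(y,y)>0$, and $B_\xi(y,y)$ is real.
\end{proof}

\subsection{A criterion for the Fredholm property}
The main result of this section is the following.

\begin{theorem}\label{fredholm}
Let $u_0\in\U$. Then $d\exp_e(u_0)$ is Fredholm if and only if $A_\xi-B_\xi$ is non-degenerate for every $\xi\in S^*M$, and in this case its index is zero. In particular, for $r>r_*$ it is always Fredholm of index zero.
\end{theorem}

We first compute the symbols of the coefficients of \eqref{jacobi}.

\begin{lemma}\label{symbols}
If $u_0\in\U$ is smooth, then $\Lambda_tP$ and $KP$ belong to $P\Alg P$, and their symbols on $E_\xi$ are $\lambda_t(\xi)$ and $\kk(\xi)$.
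\end{lemma}

\begin{proof}
Since $\gamma_t$ preserves volume,
\[
\Lambda_tP=L^{-r}P\,D\gamma_t^\dagger\,\big(R_{\gamma_t}L^rR_{\gamma_t}^{-1}\big)\,D\gamma_t\,P .
\]
By Seeley's theorem \cite{seeley67}, $L^r$ is a classical operator of order $2r$ with symbol $\abs\xi^{2r}$. By the change of variables formula, the operator in parentheses is classical with symbol $\abs{(D\gamma_t^\dagger)^{-1}\xi}^{2r}$. This gives the first claim.

For $n\ge3$ the operator $KP$ has order $-2r$. It is compact if $r>0$, and it has the stated symbol if $r=0$.

For $n=2$ and $y\in\g^s$, the Hodge decomposition gives $\iota_{y-\Pi y}\mu=d\psi$ with $\psi=\Delta^{-1}\delta\,\iota_y\mu$. Since $P$ annihilates $d(\theta_0\psi)$,
\[
Ky=L^{-r}P(\theta_0\,d\psi)+K\Pi y=-L^{-r}P(\psi\,d\theta_0)+K\Pi y .
\]
The last term has finite rank. The map $y\mapsto\psi$ has order $-1$, and at a unit covector $\xi$ its symbol sends $\xi^\perp$ to $-i$. So $KP$ has order $-1-2r$. It is compact if $r>-\frac12$, and its symbol is $i\,d\theta_0(\xi^\perp)$ if $r=-\frac12$.
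\end{proof}

\begin{proof}[Proof of Theorem \ref{fredholm}]
Suppose first that $u_0$ is smooth. By Proposition \ref{smooth} and Lemma \ref{symbols}, $\Lambda_t^{-1}P$ is a continuous curve in the Banach algebra $P\Alg P$. So the linear equation
\[
\Lambda_t\dot\Phi_\zeta+\zeta K\Phi_\zeta=P,\qquad\Phi_\zeta(0)=0,
\]
has a solution in this algebra, and it is continuous in $\zeta$. Applying $\sigma$ shows that its symbol is $\varphi_\zeta$. By \eqref{jacobi} and the density of smooth $w$, we have $d\exp_e(u_0)P=D\gamma_1\Phi_1(1)$. Hence
\begin{equation}\label{thesymbol}
d\exp_e(u_0)P\in\Alg,\qquad\sigma\big(d\exp_e(u_0)P\big)(\xi)=D\gamma_1\,\varphi_1(1,\xi)\,\pi_\xi .
\end{equation}

Now $\exp_e$ is a smooth map from $\U$ into $H^s(M,\R^N)$, so $d\exp_e(u_0)P$ is norm-continuous in $u_0\in\U$. The matrix $D\gamma_1\varphi_1(1,\xi)\pi_\xi$ is also continuous in $u_0$, uniformly in $\xi$. Since smooth fields are dense and $\Alg$ is closed, \eqref{thesymbol} holds for all $u_0\in\U$.

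By Lemma \ref{ode} and fact (a) of Section \ref{psido}, $d\exp_e(u_0)$ has closed range and finite-dimensional kernel if and only if all the forms $A_\xi-B_\xi$ are non-degenerate. It remains to show that the index is then zero. The index is locally constant, so we may assume that $u_0$ is smooth. Then $D\gamma_1$ is an isomorphism from $\g^s$ onto $T_{\gamma_1}G^s$, and it suffices to consider $\Phi_1(1)$.

Join $\zeta=1$ to $\zeta=0$ by an arc in the open upper half-plane. By Lemma \ref{ode} and fact (b), $\Phi_\zeta(1)$ is Fredholm on $\C\otimes\g^s$ along the whole arc. The symbol of $\Phi_0(1)$ is $\int_0^1\lambda_t^{-1}dt$, which is positive definite. So the segment from $\Phi_0(1)$ to $P$ also consists of Fredholm operators, and the index is zero.

Finally, if $r>r_*$ then $B_\xi=0$, and every local index form is positive definite.
\end{proof}

\section{The Critical Order}\label{crit}

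Throughout this section $r=r_*$. For $j\ge1$ define
\[
\kappa_j(u_0,\xi)=\sup_{\dim Y=j}\ \min_{0\ne y\in Y}\frac{B_\xi(y,y)}{A_\xi(y,y)},\qquad
\kappa_j^-(u_0)=\min_{\xi}\kappa_j(u_0,\xi),\qquad
\kappa_j^+(u_0)=\max_{\xi}\kappa_j(u_0,\xi),
\]
where $Y$ runs over subspaces of $H^1_0([0,1],E_\xi)$. Because $B_\xi$ is compact, the $\kappa_j$ are non-negative, and the positive ones are the positive eigenvalues of $B_\xi$ relative to $A_\xi$. They are continuous in $\xi$ and locally Lipschitz in $u_0$, uniformly in $\xi$.

The form $A_\xi-B_\xi$ is degenerate exactly when some $\kappa_j(u_0,\xi)$ equals one. Since $S^*M$ is connected, Theorem \ref{fredholm} yields
\begin{equation}\label{Ess}
\Ess=\bigcup_{j\ge1}\big\{u_0\in\U:\kappa_j^-(u_0)\le1\le\kappa_j^+(u_0)\big\}.
\end{equation}

\subsection{The shape of the non-Fredholm set}

\begin{proposition}\label{threshold}
If $n\le4$, then $\Ess=\{u_0\in\U:\kappa(u_0)\ge1\}$, with $\kappa$ given by \eqref{kappa2} for $n=2$ and by \eqref{kappa3} for $n=3,4$.
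\end{proposition}

\begin{proof}
We claim that $\kk(\xi)=0$ for some $\xi$. For $n=2$, take $\xi$ over a critical point of $\theta_0$. For $n=3$, every two-form is decomposable. For $n=4$, we have $\int_M\omega_0\wedge\omega_0=0$, so $\omega_0\wedge\omega_0$ vanishes at some point and $\omega_0$ is decomposable there. A decomposable form $\xi\wedge\eta$ vanishes on $\ker\xi$, and the claim follows. Thus all $\kappa_j^-$ are zero, and \eqref{Ess} reduces to $\Ess=\{\kappa_1^+\ge1\}$.

For $n\ge3$ the forms $A_\xi$ and $B_\xi$ are complexifications of real ones, so $\kappa_1^+$ is the quantity \eqref{kappa3}.

For $n=2$, preservation of area gives $\abs{(D\gamma_t^\dagger)^{-1}\xi}=\abs{D\gamma_t\xi^\perp}$, and hence $\lambda_t=\abs{D\gamma_t\xi^\perp}$. Put $b=d\theta_0(\xi^\perp)$ and $l=\int_0^1\lambda_t^{-1}dt$. If $\zeta b\ne0$, then \eqref{phi} gives
\[
\varphi_\zeta(1,\xi)=\frac{1-e^{-i\zeta bl}}{i\zeta b}.
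\]
By Lemma \ref{ode}, the largest eigenvalue is $\kappa_1(u_0,\xi)=\abs b\,l/2\pi$, and this also holds if $b=0$. So $\kappa_1^+$ is the quantity \eqref{kappa2}.
\end{proof}

Replacing $u_0$ by $Tu_0$ replaces $(\lambda_t,\kk)$ by $(\lambda_{Tt},T\kk)$. After rescaling time we see that $\kappa_j(Tu_0,\xi)$ is the same min-max value for the coefficients $(\lambda_t,\kk)$ of $u_0$, taken over paths in $H_0^1([0,T],E_\xi)$.

\begin{lemma}\label{monotone}
Every point of $\U$ has a neighbourhood $\mathcal V$, and constants $c,t_0>0$, such that
\[
\kappa_j\big((1+t)u_0,\xi\big)\ge(1+ct)\,\kappa_j(u_0,\xi)\qquad\text{for all } u_0\in\mathcal V,\ 0\le t\le t_0,\ j\ge1,\ \xi\in S^*M.
\]
\end{lemma}

\begin{proof}
Choose $\mathcal V$ so that its geodesics exist on a common interval $[0,1+t_1]$ with $t_1>0$, and satisfy $\partial_\tau\lambda_\tau\le C\lambda_\tau$ there. For small $\eps\ge0$ let $f$ solve
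\[
f'(\tau)=(1+\eps)\,e^{C(f(\tau)-\tau)},\qquad f(0)=0,\qquad 0\le\tau\le1 .
\]
Then $f(\tau)\ge\tau$ and $f(1)=1+t$, where $t$ is continuous in $\eps$ and $\eps\le t\le\eps/c$ for some $c>0$. Moreover
\[
\lambda_{f(\tau)}\le e^{C(f(\tau)-\tau)}\lambda_\tau=\frac{f'(\tau)}{1+\eps}\,\lambda_\tau .
\]
The substitution $y\mapsto y\circ f^{-1}$ takes paths on $[0,1]$ to paths on $[0,1+t]$. It preserves $B_\xi(y,y)$, and it replaces $A_\xi(y,y)$ by
\[
\int_0^1\ip{\lambda_{f(\tau)}\dot y,\dot y}\,\frac{d\tau}{f'(\tau)}\le\frac{A_\xi(y,y)}{1+\eps}.
\]
So every positive quotient $B_\xi/A_\xi$ grows by a factor of at least $1+\eps\ge1+ct$.
\end{proof}

\begin{proposition}\label{boundary}
In every dimension, $\partial\Ess$ is covered by countably many Lipschitz hypersurfaces.
\end{proposition}

\begin{proof}
A point with $\kappa_j^-<1<\kappa_j^+$ for some $j$ is interior to $\Ess$. By \eqref{Ess} it therefore suffices to cover each level set $\{h=1\}$, where $h$ is one of the functions $\kappa_j^\pm$.

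Let $h(u_*)=1$, so that $u_*\ne0$. Let $u$ and $u'$ be points of the level set near $u_*$, and write $u'-u=tu_*+v$ with $v\perp u_*$ in $\g^s$. After exchanging them we may assume that $t\ge0$. Lemma \ref{monotone} and the Lipschitz continuity of $h$ give
\[
ct\le h\big((1+t)u\big)-h(u')\le C\big(t\norm{u-u_*}_s+\norm v_s\big).
\]
If $C\norm{u-u_*}_s\le c/2$, it follows that $t\le 2C\norm v_s/c$. So near $u_*$ the level set is a Lipschitz graph over a subset of $u_*^\perp$. Separability finishes the proof.
\end{proof}

We now show that $\Ess$ always has interior points. By \eqref{Ess} and continuity, it is enough to find $U\in\U$ with $\kappa_1^-(U)<1<\kappa_1^+(U)$.

\subsection{The two-dimensional case}

\begin{proposition}\label{open2}
If $n=2$ and $r=-\frac12$, then $\Ess$ has non-empty interior.
\end{proposition}

\begin{proof}
Let $\psi$ be a non-constant eigenfunction of the Laplacian. Define $U$ by $\iota_U\mu=d\psi$, and let $\gamma_t$ be its flow. Then $L^rU$ is a positive multiple of $U$, and $\theta_0=c\psi$ with $c\ne0$. By Cartan's formula, the Lie derivative of the one-form $L^rU$ along $U$ is $c\psi\,d\psi$ plus an exact form, and so it is exact. Hence $P\gamma_t^*(L^rU)=L^rU$, which is \eqref{conservation}. Thus $\gamma_t$ is a geodesic, and $TU\in\U$ for all $T>0$.

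Take a component of a non-empty regular level set of $\psi$. Near this circle, in action-angle coordinates, the flow is $(I,\phi)\mapsto(I,\phi+t\,\Omega(I))$. So on the circle $\abs{D\gamma_t}\le C(1+t)$ for $t\geq0$. If $Y$ is a unit normal to the circle, then
\[
\kappa(TU)\ge\frac{\abs{d\theta_0(Y)}}{2\pi}\int_0^T\frac{dt}{C(1+t)}\longrightarrow\infty\qquad\text{as } T\to\infty .
\]
By Proposition \ref{threshold}, the non-empty open set $\{\kappa>1\}$ is contained in $\Ess$.
\end{proof}

\subsection{Three and more dimensions}
Here we need a solution that survives long enough for some fluid element to turn through more than a half revolution with little deformation. We obtain it from a thin vortex tube.

\begin{proposition}\label{open3}
If $n\ge3$ and $r=0$, then $\Ess$ has non-empty interior.
\end{proposition}

Choose coordinates $(x,z)\in\R^2\times\R^{n-2}$ centered at a point $o\in M$, such that along $\{x=0\}$ the fields $\partial_{x_1}$ and $\partial_{x_2}$ are orthonormal and normal to $\{x=0\}$. Fermi coordinates will do. Write $\mu=\rho(x,z)\,dx\wedge dz$. Let $\phi$ be a smooth compactly supported function on $[0,\infty)$ equal to one on $[0,1]$, and set
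\[
W(x)=\phi(\abs x)\,(x_1\partial_{x_2}-x_2\partial_{x_1}),\qquad p_0(x)=-\int_{\abs x}^\infty\tau\,\phi(\tau)^2\,d\tau .
\]
Both are smooth and compactly supported, and $W\cdot\nabla W+\nabla p_0=0$ in the Euclidean plane. Let $\chi(z)$ be a smooth function with small support that equals $4$ near $z=0$. For small $\eps>0$ define on $M$
\[
U=\frac{\rho(0,z)}{\rho(x,z)}\,\chi(z)\,\eps W(x/\eps),\qquad p=\eps^2\chi(z)^2p_0(x/\eps),\qquad\mathcal R=\nabla_UU+\nabla p .
\]
The field $W$ has a compactly supported stream function $\Psi$, and $\iota_U\mu=d\big(\eps^2\Psi(x/\eps)\rho(0,z)\chi(z)\,dz\big)$. So $U\in\g^s$ for both groups.

On the support of $U$ and $p$ we have $\abs x\le C\eps$. There $\rho(0,z)/\rho(x,z)=1+O(\eps)$, and the metric differs by $O(\eps)$ from its block form along $\{x=0\}$. The terms of order $\eps$ in $\mathcal R$ add up to $\eps\chi^2\,(W\cdot\nabla W+\nabla p_0)(x/\eps)=0$. Hence
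\begin{equation}\label{residual}
\abs{\nabla^jU}\le C_j\eps^{1-j},\qquad\abs{\nabla^j\mathcal R}\le C_j\eps^{2-j},\qquad\mu(\operatorname{supp}\mathcal R)\le C\eps^2 .
\end{equation}
Here and below, constants are independent of $\eps$.

\begin{lemma}\label{stability}
For small $\eps$ we have $U\in\U$. The velocity $u$ of the corresponding geodesic satisfies, for $0\le t\le1$,
\[
\norm{u-U}_{L^\infty}+\eps\norm{\nabla(u-U)}_{L^\infty}\le C\eps^{3/2}.
\]
\end{lemma}

\begin{proof}
The velocity solves $\partial_tu+P\nabla_uu=0$. By the usual $H^k$ energy estimates, a smooth solution continues as long as its $C^1$ norm stays bounded, cf. \cite[Chapter 17]{taylor}. For the exact group the equation contains an extra finite-rank term, which does not affect these estimates.

Put $w=u-U$ and $Q=1-P$. The bracket of two divergence-free fields is exact, so $Q\nabla_Uw=Q\nabla_wU$. Also $P\nabla_UU=P\mathcal R$. Therefore
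\begin{equation}\label{w}
\partial_tw+\nabla_uw=Q\nabla_ww+(Q-P)\nabla_wU-P\mathcal R,\qquad w(0)=0 .
\end{equation}
Let $q=2n$ and
\[
\norm w_*=\sum_{j=0}^2\eps^j\norm{\nabla^jw}_{L^q}.
\]
We estimate on a time interval where $\norm w_{C^1}\le1$.

The projections $P$ and $Q$ are bounded on $W^{j,q}$ for $j=0,1,2$, and hence in $\norm\cdot_*$ uniformly in $\eps\le1$. So \eqref{residual} gives
\[
\norm{(Q-P)\nabla_wU}_*\le C\norm w_*,\qquad\norm{P\mathcal R}_*\le C\eps^{2+2/q}.
\]
For $j=1,2$, elliptic regularity gives $\norm{Qf}_{W^{j,q}}\le C(\norm{\dv f}_{W^{j-1,q}}+\norm f_{L^q})$. Since $\dv\nabla_ww=\operatorname{tr}(\nabla w)^2+\mathrm{Ric}(w,w)$, we obtain $\norm{Q\nabla_ww}_*\le C\norm w_*$.

Next, $\norm u_{C^1}\le C$ and $\abs{\nabla^2u}\le C\eps^{-1}+\abs{\nabla^2w}$. The commutators therefore satisfy
\[
\abs{[\nabla,\nabla_u]w}\le C\big(\abs w+\abs{\nabla w}\big),\qquad
\abs{[\nabla^2,\nabla_u]w}\le C\big(\abs w+\eps^{-1}\abs{\nabla w}+\abs{\nabla^2w}\big).
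\]
Transport by the divergence-free field $u$ preserves $L^q$ norms. Applying $\eps^j\nabla^j$ to \eqref{w} for $j=0,1,2$ and summing, we find
\[
\norm{w(t)}_*\le C\int_0^t\big(\norm{w(\tau)}_*+\eps^{2+2/q}\big)\,d\tau .
\]
By Gronwall's inequality, $\norm w_*\le C\eps^{2+2/q}$ for $t\le1$. As $q>n$, the Sobolev inequality on balls of radius $\eps$ gives
\[
\norm w_{L^\infty}+\eps\norm{\nabla w}_{L^\infty}\le C\eps^{-n/q}\norm w_*\le C\eps^{3/2}.
\]
For small $\eps$ this implies $\norm w_{C^1}\le\frac12$. By continuity, the solution exists and obeys these bounds on all of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{open3}]
Let $\gamma_t$ be the geodesic of Lemma \ref{stability}. The field $U$ vanishes at $o$ and is Lipschitz uniformly in $\eps$. So Gronwall's inequality keeps $\gamma_t(o)$ within distance $C\eps^{3/2}$ of $o$. In this region $U$ coincides with
\[
4\,\frac{\rho(0,z)}{\rho(x,z)}\,(x_1\partial_{x_2}-x_2\partial_{x_1}),
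\]
which is independent of $\eps$ and whose covariant derivative at $o$ is skew-symmetric. Hence the symmetric part of $\nabla u$ at $\gamma_t(o)$ is $O(\eps^{1/2})$. It follows that
\[
\abs{D\gamma_t(o)Y}^2\le(1+C\eps^{1/2})\abs Y^2\qquad\text{for } Y\in T_oM,\ 0\le t\le1 .
\]
Furthermore $\omega_0(o)=8\,dx_1\wedge dx_2$.

Let $\xi$ be a unit multiple of $dz_1$ at $o$, and consider the loop
\[
y(t)=(\cos2\pi t-1)\,\partial_{x_1}-\sin2\pi t\ \partial_{x_2}\in\ker\xi .
\]
Then $B_\xi(y,y)=\int_0^1\omega_0(\dot y,y)\,dt=16\pi$, while $A_\xi(y,y)\le4\pi^2(1+C\eps^{1/2})$. Since $4/\pi>1$, we get $\kappa_1^+(U)>1$ for small $\eps$. Outside the support of $U$ we have $\kk=0$, so $\kappa_1^-(U)=0$. Thus $U$ is an interior point of $\Ess$.
\end{proof}

\section{The Size of the Singular Sets}\label{size}

We can now state and prove the main results.

\begin{theorem}\label{main}
Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\ge2$. Let $s>\frac n2+1$ and $r_*\le r\le s-1$, and equip $\Dmu^s(M)$ or $\Dex^s(M)$ with the $H^r$ metric \eqref{metric}.
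\begin{enumerate}[\rm(i)]
\item If $r>r_*$, the singular set $\Sing$ is covered by countably many smooth hypersurfaces.
\item If $r=r_*$, the singular set has non-empty interior. In particular, it has positive measure for every non-degenerate Gaussian measure on $\g^s$.
\item In both cases, the set $\Mono$ of monoconjugate vectors and the boundary $\partial\Sing$ are covered by countably many Lipschitz hypersurfaces, and are Gaussian null.
\end{enumerate}
Consequently, $\Sing$ is Gaussian null if and only if $r>r_*$.
\end{theorem}

\begin{proof}
By Theorem \ref{fredholm}, $d\exp_e$ has index zero at every point outside $\Ess$. Therefore
\begin{equation}\label{split}
\Sing=\Ess\cup(\Mono\setminus\Ess).
\end{equation}
By Proposition \ref{smooth}, Theorem \ref{abstract} applies. It covers $\Mono$ by countably many Lipschitz hypersurfaces, and $\Mono\setminus\Ess$ by countably many smooth ones.

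If $r>r_*$, then $\Ess$ is empty by Theorem \ref{fredholm}, which proves (i). Statement (ii) follows from Propositions \ref{open2} and \ref{open3}.

For (iii), a point of $\partial\Sing$ belongs to $\Sing$ and is not interior to $\Ess$. So \eqref{split} gives $\partial\Sing\subset\partial\Ess\cup\Mono$, and Proposition \ref{boundary} covers $\partial\Ess$. All these sets are Borel, so the claims about Gaussian nullity follow from Lemma \ref{null}.
\end{proof}

Taking $M$ to be the flat two-torus, $s>3$ and $-\frac12<r\le0$, we recover Theorems 5.1 and 5.2 of \cite{BHLM}. At the critical order we have the following description.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main}, let $r=r_*$. Then $\Sing$ contains the set \eqref{Ess}, and the difference is covered by countably many smooth hypersurfaces. If $n\le4$, so in particular for SQG and the three-dimensional Euler equations, the set \eqref{Ess} equals $\{\kappa\ge1\}$, and the following hold.
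\begin{enumerate}[\rm(i)]
\item If $\kappa(u_0)<1$, then $d\exp_e(u_0)$ is Fredholm of index zero.
\item If $\kappa(u_0)\ge1$, then $d\exp_e(tu_0)$ fails to be Fredholm, and $tu_0$ is conjugate, for every $t\ge1$ with $tu_0\in\U$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from \eqref{split} and Theorem \ref{abstract}. The rest follows from Theorem \ref{fredholm} and Proposition \ref{threshold}, because the continuous function $t\mapsto\kappa(tu_0)$ is non-decreasing by Lemma \ref{monotone}.
\end{proof}

\begin{remark}
The codimension in Theorem \ref{main}(i) cannot be increased. For the $L^2$ metric on $\Dmu^s$ of the flat torus, the singular set is non-empty \cite{mis96} and contains a smooth hypersurface \cite{licht}.
\end{remark}

\begin{remark}
For the rotation $\partial_\theta$ of the round two-sphere (SQG) we find $\kappa(t\partial_\theta)=\sqrt2\,t/2\pi$. For the Hopf field $e_1$ on the round three-sphere (Euler) we find $\kappa(te_1)=2t/2\pi$. The factors $\sqrt2$ and $2$ are the essential spectral radii of $K$ computed in \cite[Section 4]{BHLM}.

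The restriction to loops in a hyperplane in \eqref{kappa3} is imposed by incompressibility and agrees with \cite{P08}. The earlier paper \cite{P06} describes the first conjugate time by an equation without this constraint. We do not use that description, and we do not claim that the two thresholds coincide.
\end{remark}

\begin{remark}
For $n\ge5$ we have not decided whether \eqref{Ess} reduces to a single inequality. Section \ref{symbol} is also confined to closed manifolds. Theorem \ref{abstract} is not. Together with \cite{EM}, it shows that monoconjugate vectors of the $L^2$ metric are Gaussian null on compact manifolds with boundary. The whole singular set is then null whenever the exponential map is Fredholm of index zero; see \cite{BMP} for that property on surfaces with boundary.
\end{remark}

\appendix
\section{Smoothness of the Exponential Map}\label{app}

We prove Proposition \ref{smooth}. We use three standard facts about Sobolev spaces, cf. \cite{EM,IKT}.
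\begin{itemize}
\item For $a>\frac n2$, multiplication $H^a\times H^c\to H^c$ is bounded whenever $\abs c\le a$.
\item Composition on the left with a smooth function is smooth on $H^a$.
\item For $\gamma\in G^s$, the operator $R_\gamma$ is unitary on $L^2$ and bounded on $H^s$. By interpolation and duality it is an automorphism of $H^c$ for $\abs c\le s$.
\end{itemize}

For an operator $S$ on vector-valued functions, put $S_\gamma=R_\gamma SR_\gamma^{-1}$. Call $S$ \emph{admissible of order $m$} if $\gamma\mapsto S_\gamma$ is smooth from $G^s$ into the bounded operators $H^c\to H^{c-m}$ whenever $\abs c\le s$ and $\abs{c-m}\le s$. The fractional case of the next lemma is a Hilbert space version of the perturbation argument of Bauer, Bruveris, Harms \& Michor \cite{BBHM}.

\begin{lemma}\label{admissible}
Differential operators with smooth coefficients are admissible of their order, and $\Pi$ is admissible of every order. For every real $\alpha$, the power $L^\alpha$ is admissible of order $2\alpha$.
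\end{lemma}

\begin{proof}
Multiplication by a smooth function $a$ is conjugated to multiplication by $a\circ\gamma\in H^s$, so it is admissible. If $(h_j)$ is an orthonormal basis of harmonic fields, then $\Pi_\gamma f=\sum_j\ip{f,h_j\circ\gamma}_{L^2}\,h_j\circ\gamma$, so $\Pi$ is admissible.

A smooth vector field $Y$, acting on functions, is conjugated to the field $D\gamma^{-1}(Y\circ\gamma)\in H^{s-1}$. This gives smoothness into the operators $H^c\to H^{c-1}$ for $2-s\le c\le s$. The $L^2$ adjoint of $Y_\gamma$ is $-Y_\gamma-(\dv Y)\circ\gamma$, which gives the range $1-s\le c\le s-1$. So $Y$ is admissible. By sums and compositions, so are all differential operators, and so is $L$.

Inversion is smooth, so it remains to treat $L^\alpha$ for $0<\alpha<1$. By right translation we may work near $\gamma=e$. Suppose first that $c<s$ and $c-2\alpha>-s$. Choose $b\in[2-s,s]$ with $c<b<c+2-2\alpha$. The operator $E=L_\gamma-L:H^b\to H^{b-2}$ depends smoothly on $\gamma$ and has norm $\norm E<1$ near $e$. For $\tau>0$, the resolvent $J_\tau=(\tau+L)^{-1}:H^{b-2}\to H^b$ has norm at most one. The spectral theorem and the Neumann series give, when paired with smooth functions,
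\begin{equation}\label{series}
(L^\alpha)_\gamma-L^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\tau^\alpha\big(J_\tau-(\tau+L_\gamma)^{-1}\big)\,d\tau
=\frac{\sin\pi\alpha}{\pi}\sum_{k\ge1}(-1)^{k-1}\int_0^\infty\tau^\alpha J_\tau(EJ_\tau)^k\,d\tau .
\end{equation}

Put $\beta=(b-c)/2$ and $\beta'=1-\alpha-\beta$. Both lie in $(0,1)$. For smooth $f$ and $h$,
\[
\abs{\ip{J_\tau(EJ_\tau)^kf,h}_{L^2}}\le\norm E^k\norm{J_\tau f}_b\norm{J_\tau h}_{2-b}
=\norm E^k\,\norm{L^\beta J_\tau f}_c\,\norm{L^{\beta'}J_\tau h}_{2\alpha-c}.
\]
By the spectral theorem again,
\[
\int_0^\infty\tau^{2-2\beta}\norm{L^\beta J_\tau f}_c^2\,\frac{d\tau}\tau=C_\beta\norm f_c^2 ,
\]
and likewise for $\beta'$ and $h$. Since $(1-\beta)+(1-\beta')=1+\alpha$, the Cauchy-Schwarz inequality bounds the $k$-th term of \eqref{series} by $C\norm E^k$ as an operator $H^c\to H^{c-2\alpha}$. The same bound holds for its multilinear form in $k$ different operators $E$. So \eqref{series} is a convergent power series in $E$, and hence it is smooth in $\gamma$.

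For the endpoint $c=s$, write $(L^\alpha)_\gamma=\big((L^{1-\alpha})_\gamma\big)^{-1}L_\gamma$. Here $L_\gamma:H^s\to H^{s-2}$ is smooth, and $(L^{1-\alpha})_\gamma:H^{s-2\alpha}\to H^{s-2}$ falls under the case just treated. The endpoint $c-2\alpha=-s$ follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
At $\gamma$ the metric is $\ip{(L^r)_\gamma\,\cdot,\cdot}_{L^2}$, which is smooth by Lemma \ref{admissible}.

Let $v\in\g^s$ and $m=L^rv\in H^{s-2r}$. Since $\Ad_\gamma$ is an automorphism of $\g^{s-1}$ and $m\in H^{1-s}$, duality defines
\[
\Ad^\star_{\gamma^{-1}}v=L^{-r}P\gamma_*m ,
\]
where $\gamma_*$ is the pushforward of forms. Also $dm\in H^{1-s}$, and $d\gamma_*m=\gamma_*dm$ by approximating $m$ with smooth forms. Using \eqref{P} and the fact that $L$ commutes with $\Delta+\Pi$, we obtain
\begin{equation}\label{V}
V(\gamma)v:=R_\gamma\Ad^\star_{\gamma^{-1}}v=\big((\Delta+\Pi)^{-1}\big)_\gamma\,(L^{-r})_\gamma\,\Big(\delta_\gamma\,R_\gamma\gamma_*dm+(\Pi_G)_\gamma\,R_\gamma\gamma_*m\Big).
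\end{equation}
Here two-forms are regarded as $\Lambda^2\R^N$-valued functions.

The operator $R_\gamma\gamma_*$ is multiplication by a matrix in $H^{s-1}$ that depends smoothly on $\gamma$. If $r\ge0$, then $\abs{s-1-2r}\le s-1$, so $R_\gamma\gamma_*dm\in H^{s-1-2r}$ is smooth in $\gamma$. If $n=2$ and $-\frac12\le r<0$, write $dm=\theta\mu$. Then $R_\gamma\gamma_*dm=\theta\cdot(\mu\circ\gamma)$ with $\mu\circ\gamma\in H^s$ and $\abs{s-1-2r}\le s$, and the same conclusion holds.

By Lemma \ref{admissible}, the remaining operators in \eqref{V} act smoothly along the chain
\[
H^{s-1-2r}\longrightarrow H^{s-2-2r}\longrightarrow H^{s-2}\longrightarrow H^s,
\]
all of whose exponents lie in $[-s,s]$ by \eqref{range}. The term with $\Pi_G$ is smooth into $H^s$. Hence $V(\gamma):\g^s\to T_\gamma G^s$ is bounded and depends smoothly on $\gamma$ in the operator norm. It is invertible, because $\Ad^\star_\gamma$ also preserves $\g^s$ and is inverse to $\Ad^\star_{\gamma^{-1}}$. So $(\gamma,v)\mapsto V(\gamma)v$ is a diffeomorphism from $G^s\times\g^s$ onto $TG^s$.

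In these coordinates consider the smooth vector field
\[
\dot\gamma=V(\gamma)v,\qquad\dot v=0 .
\]
For a variation of a curve $\gamma$ with variation field $D\gamma\,y$, where $y(t)\in\g^{s-1}$, the first variation of the energy is $\int\ip{\Ad_\gamma^\star u,\dot y}_r\,dt$. Along the integral curves, $\Ad_\gamma^\star u=v$ is constant, so they are critical points with fixed ends. This vector field is therefore the geodesic spray, and \eqref{conservation} holds.

The regularity statement follows by the argument of Ebin \& Marsden \cite{EM}. Let $u_0$ be smooth, and let $\eta_\tau$, $\tau\in\R^k$, be a composition of the flows of $k$ smooth exact fields. Then $u_0\circ\eta_\tau$ is a smooth family in $TG^s$. By right invariance, $\gamma_t\circ\eta_\tau\in H^s$ is smooth in $(t,\tau)$ and in any further parameters. Exact fields span every tangent space, so differentiating at $\tau=0$ shows that all spatial derivatives of $\gamma_t$ lie in $H^s$ and depend smoothly on $t$ and the parameters. Finally, $\Lambda_t^{-1}=D\gamma_t^{-1}V(\gamma_t)$ is then a norm-continuous family of automorphisms of $\g^s$.
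\end{proof}

\begin{thebibliography}{99}

\bibitem{arnold}
V.~Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier (Grenoble) \textbf{16} (1966), 319--361.

\bibitem{AS}
M.~Atiyah and I.~Singer, \emph{The index of elliptic operators. I}, Ann. of Math. (2) \textbf{87} (1968), 484--530.

\bibitem{BBHM}
M.~Bauer, M.~Bruveris, P.~Harms, and P.~Michor, \emph{Smooth perturbations of the functional calculus and applications to Riemannian geometry on spaces of metrics}, Comm. Math. Phys. \textbf{389} (2022), 899--931.

\bibitem{BHMP}
M.~Bauer, P.~Heslin, G.~Misio{\l}ek, and S.~Preston, \emph{Geometric analysis of the generalized surface quasi-geostrophic equations}, Math. Ann. \textbf{390} (2024), 4639--4655.

\bibitem{BHLM}
J.~Benn, P.~Heslin, L.~Lichtenfelz, and G.~Misio{\l}ek, \emph{Singular sets of Riemannian exponential maps in hydrodynamics}, arXiv:2509.03454 (2025).

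\bibitem{BMP}
J.~Benn, G.~Misio{\l}ek, and S.~Preston, \emph{The exponential map of the group of area-preserving diffeomorphisms of a surface with boundary}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 1015--1035.

\bibitem{BEPT}
L.~Biliotti, R.~Exel, P.~Piccione, and D.~Tausk, \emph{On the singularities of the exponential map in infinite dimensional Riemannian manifolds}, Math. Ann. \textbf{336} (2006), 247--267.

\bibitem{bog}
V.~Bogachev, \emph{Gaussian measures}, Mathematical Surveys and Monographs, vol.~62, American Mathematical Society, Providence, RI, 1998.

\bibitem{EM}
D.~Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970), 102--163.

\bibitem{EMP}
D.~Ebin, G.~Misio{\l}ek, and S.~Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. \textbf{16} (2006), 850--868.

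\bibitem{IKT}
H.~Inci, T.~Kappeler, and P.~Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. \textbf{226} (2013), no.~1062.

\bibitem{kato}
T.~Kato, \emph{Perturbation theory for linear operators}, Springer, New York, 1966.

\bibitem{KMS}
B.~Khesin, G.~Misio{\l}ek, and A.~Shnirelman, \emph{Geometric hydrodynamics in open problems}, arXiv:2205.01143 (2022).

\bibitem{licht}
L.~Lichtenfelz, \emph{Normal forms for the $L^2$ Riemannian exponential map on diffeomorphism groups}, Int. Math. Res. Not. IMRN (2018), no.~6, 1730--1753.

\bibitem{mis96}
G.~Misio{\l}ek, \emph{Conjugate points in $\mathscr D_\mu(T^2)$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 977--982.

\bibitem{MP}
G.~Misio{\l}ek and S.~Preston, \emph{Fredholm properties of Riemannian exponential maps on diffeomorphism groups}, Invent. Math. \textbf{179} (2010), 191--227.

\bibitem{MV}
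G.~Misio{\l}ek and X.-T.~Vu, \emph{On continuity properties of solution maps of the generalized SQG family}, Vietnam J. Math. (2023), 1--9.

\bibitem{MVY}
G.~Misio{\l}ek, X.-T.~Vu, and T.~Yoneda, \emph{Regularity of solution maps of the generalized surface quasi-geostrophic equations}, arXiv:2603.12944 (2026).

\bibitem{phelps}
R.~Phelps, \emph{Gaussian null sets and differentiability of Lipschitz map on Banach spaces}, Pacific J. Math. \textbf{77} (1978), 523--531.

\bibitem{P06}
S.~Preston, \emph{On the volumorphism group, the first conjugate point is always the hardest}, Comm. Math. Phys. \textbf{267} (2006), 493--513.

\bibitem{P08}
S.~Preston, \emph{The WKB method for conjugate points in the volumorphism group}, Indiana Univ. Math. J. \textbf{57} (2008), 3303--3327.

\bibitem{seeley65}
R.~Seeley, \emph{Integro-differential operators on vector bundles}, Trans. Amer. Math. Soc. \textbf{117} (1965), 167--204.

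\bibitem{seeley67}
R.~Seeley, \emph{Complex powers of an elliptic operator}, Singular Integrals, Proc. Sympos. Pure Math., vol.~10, American Mathematical Society, Providence, RI, 1967, pp.~288--307.

\bibitem{taylor}
M.~Taylor, \emph{Partial differential equations III. Nonlinear equations}, Applied Mathematical Sciences, vol.~117, Springer, New York, 1996.

\bibitem{warner}
F.~Warner, \emph{The conjugate locus of a Riemannian manifold}, Amer. J. Math. \textbf{87} (1965), 575--604.

\bibitem{wash}
P.~Washabaugh, \emph{The SQG equation as a geodesic equation}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1269--1284.

\end{thebibliography}

\end{document}
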